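# The Frobenius operation on the cohomology of the Steenrod algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palmieri conjectured that the operation $\mathcal P^0$ sends every class of positive degree in the cohomology of the polynomial part of the dual Steenrod algebra to a nilpotent class. The conjecture is shown to be true at the prime two and false at every odd prime. At the prime two, the proof also splits the cohomology of the Steenrod algebra, up to $F$-isomorphism, into mutually annihilating pieces. Both answers are obtained by computing in the ring of endomorphisms of the additive group.

## 1 Introduction

The cohomology of the Steenrod algebra is the starting point of the Adams spectral sequence, and the operation $\mathcal P^0$ is one of its few global symmetries. Write $\mathbb F=\mathbb F_p$ and $G=\operatorname{Spec}\mathbb F[\xi_1,\xi_2,\dots]$. The coordinate ring of $G$ is the dual Steenrod algebra for $p=2$, and its polynomial part for $p$ odd. The Frobenius of $G$ induces the ring endomorphism $\mathcal P^0$ of $H^*(G)$, which is written $Sq^0$ for $p=2$.

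Palmieri [P3] observed that, for $p=2$, each class of positive degree becomes nilpotent after sufficiently many applications of $\mathcal P^0$. He conjectured that the same holds at odd primes, and that one application always suffices. This paper decides the conjecture at every prime.

**Theorem 1.** *For $p=2$, the class $Sq^0z$ is nilpotent for every $z\in\operatorname{Ext}^{s}_{\mathcal A}(\mathbb F_2,\mathbb F_2)$ with $s>0$.*

The proof uses Powell's description [Po] of Steenrod operations by means of all endomorphisms of the additive group, invertible or not. The endomorphism $F\colon x\mapsto x^p$ is the limit of the automorphisms $\varepsilon+F$ as $\varepsilon\to0$, and invariant cohomology classes vanish along this degeneration.

The argument also gives a structure theorem. The group $G$ acts on $\mathbb F_2[h_{t,s}\mid s<n\le t]$, the cohomology of a normal subgroup $E(n)$. Let $I_n$ be the set of invariant elements in the ideal generated by the classes $h_{t,n-1}$.

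**Theorem 2.** *For $p=2$, restriction induces an $F$-isomorphism*
$$\operatorname{Ext}_{\mathcal A}(\mathbb F_2,\mathbb F_2)\longrightarrow\mathbb F_2\oplus\bigoplus_{n\ge1}I_n,\qquad I_mI_n=0\ \text{ for } m\ne n.$$
*In particular, the projective spectrum of $\operatorname{Ext}_{\mathcal A}(\mathbb F_2,\mathbb F_2)$ is a disjoint union of irreducible open and closed subsets, one for each $n\ge1$.*

Here an $F$-isomorphism is a ring map whose kernel consists of nilpotent elements and whose image contains a power of each homogeneous element.

At odd primes, $G$ has further commutative subgroups, which the degeneration does not reach.

**Theorem 3.** *Let $p$ be odd.*

1. *There are homogeneous classes $z\in H^*(G)$ of positive degree such that $\mathcal P^0z$ is not nilpotent.*
2. *For each $z\in H^*(G)$ of positive degree, $(\mathcal P^0)^Nz$ is nilpotent for some $N$.*

One counterexample is constructed for each integer $n\ge2$. In the notation of the May spectral sequence, the first is modelled on a power of $b_{4,2}b_{2,0}^{p^3}-b_{3,2}b_{3,0}^{p^3}$. The paper does not decide whether $N$ can be chosen independently of $z$, and it does not give generators for the ideals $I_n$.

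### 1.1 Related results

The endomorphism bialgebra at the prime two also occurs in Bisson–Joyal [BJ]. Theorems 1 and 2 build on Palmieri's stratification theorem [P1], recalled as Theorem 3.2.1. Thick subcategories of finite modules at the prime two were classified by Litterell [L]. The stratification problem at odd primes is discussed in [P2] and is the subject of the recent preprint [P4]; no result of [P4] is used here.

The counterexamples require odd-primary forms of two steps of Palmieri's argument. These are proved in Sections 4 and 5 as tools, and no priority is claimed for them or for their consequence, Theorem 3(2). The methods there are adapted from Serre [Se], Quillen–Venkov [QV], Suslin–Friedlander–Bendel [SFB], Devinatz–Hopkins–Smith [DHS] and Hopkins–Palmieri–Smith [HPS]. The subgroups of Section 6.2 generalize an example of Wilkerson [W].

### 1.2 Organization of the paper

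Part I introduces the endomorphism ring and treats the prime two. Part II treats odd primes: Section 4 detects nilpotence, Section 5 lifts invariant classes, and Section 6 constructs the counterexamples. The appendix states the general results which are quoted.

# Part I. Endomorphisms and the prime two

## 2 Endomorphisms of the additive group

This section fixes notation, for an arbitrary prime $p$.

### 2.1 The endomorphism ring

For a commutative $\mathbb F$-algebra $R$, let $\mathcal E(R)$ be the ring of series $\sum_{i\ge0}a_iF^i$ with $a_i\in R$ and $Fa=a^pF$. This is the endomorphism ring of the additive formal group over $R$. Its multiplicative monoid is represented by the bialgebra $\mathbb F[\xi_0,\xi_1,\dots]$ of [Po], up to the order of the tensor factors.

The group $G$ is $1+\mathcal EF$. Milnor's convention gives the opposite group, which is identified with $G$ by inversion. The Frobenius $\mathrm{Fr}\colon G\to G$ raises each coefficient to the $p$th power, and $\mathcal P^0=\mathrm{Fr}^*$.

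Give $\xi_i$ the *weight* $p^i-1$. The automorphism $X\mapsto\varepsilon^{-1}X\varepsilon$, for an invertible scalar $\varepsilon$, multiplies a class of weight $w$ by $\varepsilon^w$. Homogeneous classes of positive cohomological degree have positive weight.

Cohomology is computed by the cobar complex, with trivial coefficients unless others are shown. It commutes with extension of scalars and with filtered colimits of coordinate rings.

### 2.2 Normal subgroups

**Notation 2.2.1.**

1. For $n\ge1$, let $\mathfrak e_n\subset\mathcal E$ consist of the series $\sum_{i\ge n}a_iF^i$ with $a_i^{p^n}=0$ for all $i$. Put $E(n)=1+\mathfrak e_n$.
2. For $n\ge0$, let $D(n)\subset G$ be defined by $\xi_i^{p^i}=0$ for $i\le n$. Put $D=\bigcap_nD(n)$.
3. Let $D_N=\operatorname{Spec}\mathbb F[\xi_1,\dots,\xi_N]/(\xi_i^{p^i})$, the image of $D(N)$ modulo $F^{N+1}$.

The functor $\mathfrak e_n$ is a two-sided ideal of square zero. Hence $E(n)$ is normal in $G$ and is isomorphic to the additive group of $\mathfrak e_n$. Moreover
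$$E(n)\cap E(n+1)=1+\mathfrak e_nF.$$

The elements $\xi_i^{p^i}$, $i\le n$, generate a sub-Hopf algebra of $\mathcal O(G)$, so $D(n)$ is normal in $G$. The function $\xi_n^{p^n}$ is a faithfully flat homomorphism $D(n-1)\to\mathbb G_a$ with kernel $D(n)$.

## 3 The prime two

This section proves Theorems 1 and 2. The first subsection is valid at all primes.

### 3.1 Degeneration to a non-invertible endomorphism

**Proposition 3.1.1.** *Every $G$-invariant class $y\in H^*(E(n))$ of weight $w>0$ restricts to zero on $E(n)\cap E(n+1)$.*

*Proof.* Work over $\mathbb F[\varepsilon]$ and put $g=\varepsilon+F$. Since $\mathfrak e_n$ is an ideal of square zero, the formulae
$$r(1+Y)=1+Yg,\qquad l(1+Y)=1+gY$$
define endomorphisms of the group scheme $E(n)$ over $\mathbb F[\varepsilon]$.

After inverting $\varepsilon$, the element $g=\varepsilon(1+\varepsilon^{-1}F)$ is a scalar times a point of $G$. The automorphism $c(X)=g^{-1}Xg$ therefore satisfies $c^*y=\varepsilon^wy$. Since $r=c\circ l$,
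$$r^*y=\varepsilon^w\,l^*y.$$
Both sides lie in $H^*(E(n))\otimes\mathbb F[\varepsilon]$, which has no $\varepsilon$-torsion. The equality thus holds before inverting $\varepsilon$.

Now set $\varepsilon=0$. The right side vanishes, and $r$ becomes the isomorphism $1+Y\mapsto1+YF$ from $E(n)$ onto $E(n)\cap E(n+1)$. ∎

**Corollary 3.1.2.** *For $z\in H^*(G)$ of positive degree, $\mathcal P^0z$ restricts to zero on every $E(n)$.*

*Proof.* The restriction of $z$ to a normal subgroup is $G$-invariant. The Frobenius is trivial on $E(1)$ and maps $E(n+1)$ into $E(n)\cap E(n+1)$. Apply Proposition 3.1.1. ∎

### 3.2 The cohomology ring modulo nilpotents

Let $p=2$. Then $H^*(E(n))=\mathbb F_2[h_{t,s}\mid s<n\le t]$, where $h_{t,s}$ is the class of $\xi_t^{2^s}$. Let $\mathcal R$ be the bigraded ring of families $y_n\in H^*(E(n))$ which agree on the intersections $E(m)\cap E(n)$. Explicitly,
$$\mathcal R=\mathbb F_2[h_{t,s}\mid s<t]/(h_{t,s}h_{v,u}\mid u\ge t).$$

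**Theorem 3.2.1** (Palmieri [P1]). *Restriction induces an $F$-isomorphism $H^*(G)\to\mathcal R^G$.*

*Proof of Theorem 1.* By Corollary 3.1.2, $Sq^0z$ lies in the kernel of this map. ∎

*Proof of Theorem 2.* It suffices to identify the part of $\mathcal R^G$ of positive degree with $\bigoplus_nI_n$. For $n\ge2$, the ideal $(h_{t,n-1}\mid t\ge n)$ is the kernel of restriction from $E(n)$ to $E(n-1)\cap E(n)$. For $n=1$ it is the augmentation ideal.

Let $(y_n)\in\mathcal R^G$ be homogeneous of positive degree. Only finitely many $y_n$ are non-zero, for weight reasons. Proposition 3.1.1, applied to $y_{n-1}$, shows that $y_n\in I_n$.

Conversely, let $y\in I_n$. For $m<n$, the group $E(m)\cap E(n)$ lies in $E(n-1)\cap E(n)$, where $y$ vanishes by definition. For $m>n$, it lies in $E(n)\cap E(n+1)$, where $y$ vanishes by Proposition 3.1.1. Hence $y$ extends by zero to an element of $\mathcal R^G$.

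This gives the decomposition, and products are computed componentwise. Finally, $\mathbb F_2\oplus I_n$ is a domain, and $I_n$ contains $h_{n,n-1}\neq0$. An $F$-isomorphism induces a homeomorphism of projective spectra, so the last assertion follows. ∎

# Part II. Odd primes

From now on $p$ is odd.

## 4 Detection of nilpotence

This section shows that the subgroup $D$ detects nilpotence. The notation $\langle X\rangle$ and the classes $b(\chi)$ are recalled in A.1 and A.2. For a homomorphism $\chi\colon U\to\mathbb G_a$, write $F\chi$ for the $p$th power of the function $\chi$.

### 4.1 Modules over the additive group

Let $L_j\subset\mathcal O(\mathbb G_a)$ be the module of polynomials of degree less than $p^j$.

**Lemma 4.1.1.** *Let $\chi\colon U\to\mathbb G_a$ be a homomorphism of affine group schemes over a field of characteristic $p$, and let $U$ act on $L_j$ through $\chi$.*

1. *If the coordinate of $\mathbb G_a$ has weight one, then $H^a(\mathbb G_a,L_j)$ vanishes in weights less than $ap^j$.*
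2. *If $b(F^i\chi)$ is nilpotent on $X$ for $0\le i<j$, then $X\in\langle L_j\rangle$. This also holds for graded modules.*
3. *If $z\in H^*(U)$ restricts to zero on $\ker\chi$, then $z$ is nilpotent on $L_j$ for some $j$.*

*Proof.* (1) The restriction of $L_j$ to the Frobenius kernel $\mathbb G_{a(j)}$ is the regular representation. Hence $H^*(\mathbb G_a,L_j)=H^*(\mathbb G_a/\mathbb G_{a(j)})$. The normalized cobar complex of this quotient has weights at least $ap^j$ in degree $a$.

(2) Differentiation gives an exact sequence $0\to\mathbf 1\to L_1\to L_1\to\mathbf 1\to0$. Its class has weight $p$ and is non-zero on $\mathbb G_{a(1)}$. It is therefore a non-zero multiple of $b(\mathrm{id})$, which spans $H^2(\mathbb G_a)$ in that weight.

Pulling back shows that the cone of $b(F^i\chi)$ lies in $\langle L_1^{(i)}\rangle$, where $(i)$ denotes Frobenius twist. Multiplication gives $\bigotimes_{i<j}L_1^{(i)}\cong L_j$. Apply A.1.

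(3) Let $Q$ be the image of $\chi$. By Shapiro's lemma, $z$ maps to zero in $H^*(U,\mathcal O(Q))$. The $Q$-module $\mathcal O(\mathbb G_a)$ is injective, so its unit extends over $\mathcal O(Q)$. Hence $z$ maps to zero in $H^*(U,\mathcal O(\mathbb G_a))$, and so in some $H^*(U,L_j)$.

It follows that $z$ factors through the connecting morphism $\delta\colon(L_j/\mathbf 1)[-1]\to\mathbf 1$. Put $m=p^j$. Over $\mathbb G_a$, the map $\delta^{\otimes m}\otimes L_j$ is a graded morphism
$$(L_j/\mathbf 1)^{\otimes m}\otimes L_j\to L_j[m].$$
The composition factors of its source have weight at most $(m+1)(p^j-1)<mp^j$. The morphism is therefore zero by (1), and so $z^m\otimes L_j=0$. ∎

### 4.2 Reduction to commutative subgroups

Fix an uncountable algebraically closed field $\Omega$ of characteristic $p$.

**Proposition 4.2.1.** *Let $U$ be a closed subgroup of $G_\Omega$, and let $z\in H^e(U)$, $e>0$, be non-nilpotent. Then $z$ is non-nilpotent on some closed subgroup of $U$ which is commutative and killed by $p$.*

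*Proof.* The degree $e$ is even. By Zorn's lemma and compatibility with colimits, there is a minimal closed subgroup $H$ on which $z$ is non-nilpotent. Put $R=H^{\mathrm{ev}}(H)$ and $M=H^1(H)=\operatorname{Hom}(H,\mathbb G_a)$. These spaces have countable dimension.

*Step 1: construction of a point of $\operatorname{Spec}R$.* Let $a_1,a_2,\dots$ span $H^{2e}(H)$. Scalars $c_n$ will be chosen so that $z$ is non-nilpotent on each object
$$K_n=\bigotimes_{i\le n}\operatorname{cone}(a_i-c_iz^2),\qquad K_0=\mathbf 1.$$

Given $K_{n-1}$, the algebra $\Lambda=\operatorname{End}^*(K_{n-1})[z^{-1}]$ is non-zero and has countable dimension. The central element $\lambda=a_nz^{-2}$ admits a scalar $c_n$ such that $\lambda-c_n$ is not invertible. This is clear if $\lambda$ is algebraic. Otherwise, the inverses $(\lambda-c)^{-1}$ would form an uncountable linearly independent set.

If $z$ were nilpotent on $K_n$, then $\operatorname{Hom}^*(K_{n-1},K_n)[z^{-1}]$ would vanish. The long exact sequence would make $\lambda-c_n$ invertible, a contradiction.

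Let $\mathfrak a\subset R$ be the homogeneous ideal generated by the elements $a_n-c_nz^2$. Each of its homogeneous elements is nilpotent on $K_n$ for large $n$. Thus $\mathfrak a$ contains no power of $z$, and $\mathfrak a+(z-1)$ is a proper ideal. The Nullstellensatz for algebras of countable dimension gives an $\Omega$-algebra map $x\colon R\to\Omega$ with $x(\mathfrak a)=0$ and $x(z)=1$.

If $b\in H^2(H)$ and $x(b)=0$, then $b^e\in\mathfrak a$, because $b^e$ is congruent to a scalar multiple of $z^2$ modulo $\mathfrak a$. Hence such a class $b$ is nilpotent on $K_n$ for large $n$.

*Step 2: non-degeneracy.* Define linear forms on $M$ by
$$\lambda_l(\chi)=x\big(b(F^l\chi)\big)^{1/p^{l+1}},\qquad l\ge0.$$
Suppose that $\chi\neq0$ lies in the kernel of every $\lambda_l$. By minimality of $H$, a power of $z$ vanishes on $\ker\chi$. Lemma 4.1.1(3) makes $z$ nilpotent on some $L_j$. Step 1 and Lemma 4.1.1(2) give $K_n\in\langle L_j\rangle$ for large $n$, so $z$ is nilpotent on $K_n$. This contradiction shows that the forms $\lambda_l$ separate the points of $M$.

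*Step 3: relations in degree two.* Suppose that $\sum_i\alpha_i\alpha_i'+b(\gamma)=0$ in $H^2(H)$, with $\alpha_i,\alpha_i',\gamma\in M$. For $j\ge1$, apply $\beta\mathcal P^0$, then $\mathcal P^1,\mathcal P^p,\dots,\mathcal P^{p^{j-2}}$ (none of these if $j=1$), and then $\beta\mathcal P^{p^{j-1}}$. By A.2, the result is
$$\sum_i\Big(b(\alpha_i)^{p^j}b(F^j\alpha_i')-b(\alpha_i')^{p^j}b(F^j\alpha_i)\Big)=0.$$
Applying $(\mathcal P^0)^l$ and $x$, and extracting a $p^{l+j+1}$th root, gives
$$\sum_i\big(\lambda_l(\alpha_i)\lambda_{l+j}(\alpha_i')-\lambda_l(\alpha_i')\lambda_{l+j}(\alpha_i)\big)=0.$$
By Step 2, $\sum_i\alpha_i\wedge\alpha_i'=0$ in $\Lambda^2M$. Hence $b(\gamma)=0$, so every $\lambda_l(\gamma)$ vanishes and $\gamma=0$.

*Step 4: conclusion.* Let $E$ be the quotient of $H$ whose coordinate ring is generated by $M$. It is a filtered limit of closed subgroups of vector groups, so $H^2(E)$ is spanned by products and by classes $b(\gamma)$ (see A.2). By Step 3, $H^2(E)\to H^2(H)$ is injective. Also $H^1(E)=H^1(H)$.

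If $N$ is the kernel of $H\to E$, the five-term exact sequence gives $H^1(N)^E=0$. Since $E$ is unipotent, $H^1(N)=0$. Since $N$ is unipotent, $N=1$. Thus $H=E$, which is commutative and killed by $p$. ∎

### 4.3 Commuting endomorphisms

**Proposition 4.3.1.** *A closed subgroup $H\subset G_\Omega$ which is commutative and killed by $p$ lies in $D_\Omega$.*

*Proof.* Over a field, $\mathcal E$ is a domain and $(1+X)^p=1+X^p$. Hence $H$ has no non-trivial point over any field, and each $\xi_i$ is nilpotent in $\mathcal O=\mathcal O(H)$.

Put $\mathcal O_h=\{a\in\mathcal O\mid a^{p^h}=0\}$, and let $h_i$ be the least $h\ge0$ with $\xi_i\in\mathcal O_h$. It must be shown that $h_i\le i$. Assume that $S=\{i\mid h_i\ge1\}$ is non-empty, and let $s=\min S$.

Commutativity says that each tensor $\sum_{a+b=m}\xi_a\otimes\xi_b^{p^a}$ is symmetric. For $(a,b)\in S^2$, put $[a,b]=(h_a,h_b-a)$. For $x,y\ge1$, the term indexed by $(a,b)$ is non-zero in $\mathcal O/\mathcal O_{x-1}\otimes\mathcal O/\mathcal O_{y-1}$ exactly when $[a,b]\ge(x,y)$ componentwise. Symmetry therefore gives the following principle.

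> $(*)$ Suppose that $h_b>a$, and that no other pair in $S^2$ with sum $a+b$ satisfies $[a',b']\ge[a,b]$. Then some pair in $S^2$ with sum $a+b$ satisfies $h_{a'}\ge h_b-a$ and $h_{b'}-a'\ge h_a$.

*Step 1: for each $\mu>0$, there is a constant $C$ with $h_b\le\mu b+C$ for all $b$.* Put $m(r)=\max\{h_c\mid c\le r\}$ and
$$C=\max\big(s,\ m(m(s+s/\mu)+s/\mu)\big).$$
Suppose that $b$ is least with $h_b>\mu b+C$. Then $h_b>s$, and $h_b>h_c$ for $c<b$. So $(*)$ applies to $(s,b)$ and gives a pair with
$$a'+b'=s+b,\qquad h_{a'}\ge h_b-s,\qquad h_{b'}>a'.$$
Here $a'\le b$. If $a'<b$, then $\mu a'+C\ge h_{a'}>\mu b+C-s$. In either case $b-a'<s/\mu$. It follows successively that $b'<s+s/\mu$, that $a'<m(s+s/\mu)$, and that $b<m(s+s/\mu)+s/\mu$. Thus $h_b\le C$, a contradiction.

*Step 2: extremal indices.* For $\theta>0$, let $B_\theta$ be the set of $b\in S$ maximizing $h_b-\theta b$. By Step 1, it is finite and non-empty, and only finitely many indices occur as $\theta$ ranges over a compact interval. The following properties are then immediate:

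- $h$ is strictly increasing on $B_\theta$;
- $\max B_{\theta'}\le\min B_\theta$ for $\theta'>\theta$;
- $B_{\theta'}=\{\max B_\theta\}$ for $\theta'$ slightly less than $\theta$;
- $B_{\theta'}=\{\min B_\theta\}$ for $\theta'$ slightly greater than $\theta$.

*Claim: if $b\in B_\theta$ and $h_b>b$, then $b=\max B_\theta$, and $B_{\theta+1}=\{a\}$ with $h_b=h_a+a$.*

Write $A=B_{\theta+1}$ and $B=B_\theta$. The two components of $[a,c]$ have sum
$$\theta(a+c)+\big(h_a-(\theta+1)a\big)+(h_c-\theta c),$$
and the last two terms are maximal exactly on $A\times B$. Since $h$ is injective on $A$, the principle $(*)$ applies to each $(a,c)\in A\times B$ with $h_c>a$. It gives $(a',c')\in A\times B$ with the same sum and with $h_{a'}=h_c-a$.

Let $a_-=\min A$, $a_+=\max A$ and $b_+=\max B$, so that $h_{b_+}\ge h_b>b\ge a_+$. The pair $(a_+,b_+)$ is the only one in $A\times B$ with its sum, so $h_{b_+}=h_{a_+}+a_+$. The pair $(a_-,b_+)$ gives $h_{b_+}-a_-\le h_{a_+}$, whence $a_-=a_+$. Calling this index $a$, the pair $(a,b)$ gives $h_b=h_a+a=h_{b_+}$. This proves the claim.

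*Step 3: conclusion.* Suppose that $h_i>i$ for some $i$. Then every element of $B_1$ has this property, so the claim gives $B_1=\{b\}$.

The set of $\theta\in(0,1]$ with $b\in B_\theta$ is an interval which is closed in $(0,1]$. It has no least element, because $b\in B_\theta$ implies $b=\max B_\theta$. It is therefore all of $(0,1]$. For small $\theta$, one also has $B_{\theta+1}=\{b\}$. The claim now gives $h_b=h_b+b$, which is absurd. ∎

**Corollary 4.3.2.** *Let $D\subset U\subset G$ be a closed subgroup. A homogeneous class of positive degree in $H^*(U)$ which restricts to zero on $D$ is nilpotent.*

*Proof.* Extend scalars to $\Omega$ and combine Propositions 4.2.1 and 4.3.1. ∎

*Proof of Theorem 3(2).* The class $z$ is inflated from $\operatorname{Spec}\mathbb F[\xi_1,\dots,\xi_N]$ for some $N$. The composite of $\mathrm{Fr}^N$ with the projection to this quotient is trivial on $D$. Apply Corollary 4.3.2 to the homogeneous components of $(\mathcal P^0)^Nz$. ∎

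## 5 Lifting invariant classes

This section passes from the subgroups $D(N)$ to $G$, following the pattern of [P1]. All modules are graded by weight.

**Proposition 5.0.1.** *Let $y\in H^*(D(N))$ be $G$-invariant and homogeneous of positive even degree. Then $y^{p^k}$ is the restriction of a class of $H^*(G)$, for some $k$.*

*Proof.* By descending induction, it suffices to lift a $p$-power of an invariant class $y$ on $D(n)$ to an invariant class on $U=D(n-1)$. Let $w$ be the weight of $y$, and consider $\chi=\xi_n^{p^n}\colon U\to\mathbb G_a$. Choose $j$ so that the weight $\sigma$ of $F^j\chi$ exceeds $w$.

Let $J^\bullet$ be the cobar resolution of the trivial $\mathbb G_a$-module. Its subcomplexes $J^{\ge a}$ define the Lyndon–Hochschild–Serre spectral sequence of $D(n)\subset U$. Call an object $X$ *steep* if there are constants $r,c$ such that, for all $a\ge0$, the map
$$H^*(U,X\otimes J^{\ge a+r})\to H^*(U,X\otimes J^{\ge a})$$
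is zero in weights less than $a\sigma-c$. Steep objects are closed under summands and under both shifts. They are closed under extensions, on adding the constants $r$ and taking the larger $c$. Since $U$ is unipotent, they form a thick tensor ideal.

The module $L_j$ is steep. Indeed, $L_j\otimes J^\bullet$ is an injective resolution over $\mathbb G_a$. It is thus the sum of a minimal resolution $I^\bullet$ and a split exact complex $Z^\bullet$. By Lemma 4.1.1(1), $I^{\ge a}$ is concentrated in weights at least $a\sigma$. The inclusion $Z^{\ge a+1}\to Z^{\ge a}$ is null-homotopic. So one may take $r=1$ and $c=0$.

The classes $b(F^i\chi)$ vanish on $D$, hence are nilpotent by Corollary 4.3.2. Lemma 4.1.1(2) gives $\mathbf 1\in\langle L_j\rangle$. Thus $\mathbf 1$ is steep, say with constants $r,c$.

By invariance, $y$ defines an element of $E_2^{0,*}$. For $m=p^k$, the class $y^m$ survives to $E_{m+1}$, by A.3. Its boundary in $H^*(U,J^{\ge1})$ therefore comes from $H^*(U,J^{\ge m+1})$. This boundary has weight $mw$, and
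$$mw<(m+1-r)\sigma-c$$
for large $m$. By steepness the boundary is zero, so $y^m$ lifts to a class $y'\in H^*(U)$.

It remains to arrange invariance. Write the coaction on $y'$ as $y'\otimes1+\sum_iy_i\otimes m_i$, where the finitely many $m_i\in\mathcal O(G)$ are linearly independent. Each $y_i$ restricts to zero on $D(n)$, hence is nilpotent by Corollary 4.3.2. A sufficiently high $p$-power of $y'$ is therefore invariant. ∎

## 6 The counterexamples

This section constructs an invariant function on one-parameter subgroups which does not vanish on the image of the Frobenius. Fix $n\ge2$, put $N=3n$, and let $K$ be an algebraic closure of $\mathbb F$.

### 6.1 An invariant function

Let $V$ be the scheme of homomorphisms $\mathbb G_{a(N)}\to D_N$, on which $G$ acts by conjugation. A point of $V(K)$ has the form
$$\varphi(t)=1+\sum_{i=1}^N\xi_i(t)F^i,\qquad \xi_i(t)\in K[t]/(t^{p^N}).$$
For $1\le h\le N$, let $c_{i,h}$ be the coefficient of $t^{p^{N-h}}$ in $\xi_i(t)$, and put $c_{i,h}=0$ for $h>N$. Since $\xi_i(t)^{p^i}=0$,
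$$c_{i,h}=0\quad\text{for }h>i.\tag{1}$$

**Notation 6.1.1.** Put $q=p^{n-1}$ and
$$d=c_{n-1,n-1},\quad d'=c_{n,n},\quad u=c_{n,n-1},\quad u'=c_{n+1,n-1},\quad v=c_{2n,2n-1},\quad v'=c_{2n-1,2n-1}.$$
Define $f=v\,u^q-v'\,(u')^q\in\mathcal O(V)$.

The function $c_{i,h}$ has degree $p^{N-h}$ for the scaling of $t$, and weight $p^i-1$. The two terms of $f$ have the same degree, and both have weight $p^{2n}+p^{2n-1}-1-q$. Thus $f$ is bihomogeneous.

**Lemma 6.1.2.** *On $V(K)$, one has $dv'=dv=d'v'=0$.*

*Proof.* Take the coefficient of $s^{p^{N-x}}t^{p^{N-y}}F^m$ in the identity $\varphi(s)\varphi(t)=\varphi(t)\varphi(s)$. For $m\le N$ and $1\le x,y\le N$, this gives
$$\sum_{a+b=m}c_{a,x}\,c_{b,y+a}^{\,p^a}=\sum_{a+b=m}c_{a,y}\,c_{b,x+a}^{\,p^a}.$$
By (1), a non-zero term on the left has $x\le a\le(m-y)/2$. A non-zero term on the right has $y\le a\le(m-x)/2$.

The choices $(m,x,y)=(3n-2,\,n-1,\,n)$ and $(3n-1,\,n,\,n-1)$ give respectively
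$$d\,(v')^q=0,\qquad d'\,(v')^{pq}=d\,v^q.$$
The first equation gives $dv'=0$. Multiplying the second by $d$ gives $dv=0$, and then $d'v'=0$. ∎

**Proposition 6.1.3.** *The function $f$ on $V(K)$ is invariant under $G(K)$.*

*Proof.* Let $g=\sum g_lF^l$ and $g^{-1}=\sum g'_jF^j$, and put $\gamma=g_1'$. The substitution $\varphi\mapsto g\varphi g^{-1}$ acts by
$$c_{m,h}\longmapsto\sum_{l+i+j=m}g_l\,c_{i,h+l}^{\,p^l}\,(g'_j)^{p^{l+i}}.$$
By (1), this specializes to
$$v'\mapsto v',\qquad v\mapsto v+\gamma^{p^{2n-1}}v',\qquad u\mapsto u+\gamma^qd,$$
$$u'\mapsto u'+\gamma^{p^n}u+(g_2')^qd+g_1(d')^p.$$
If $v=v'=0$, then $f$ vanishes before and after the substitution. Otherwise $d=0$, by Lemma 6.1.2. Since $p^nq=p^{2n-1}$, the change in $f$ is then
$$\gamma^{p^{2n-1}}v'u^q-v'\big(\gamma^{p^n}u+g_1(d')^p\big)^q=-v'\,g_1^q\,(d')^{pq}.$$
This is zero by the same lemma. ∎

### 6.2 A one-parameter subgroup

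**Lemma 6.2.1.** *The formula*
$$\omega(t)=1+t^{p^n}F^n+tF^{2n}+\tfrac12t^{2p^n}F^{3n}$$
*defines a homomorphism $\omega\colon\mathbb G_{a(2n)}\to D$.*

*Proof.* Since $t^{p^{2n}}=0$, the coefficients satisfy the equations of $D$, and
$$(\omega(s)-1)(\omega(t)-1)=s^{p^n}t^{p^n}F^{3n}.$$
It follows that $\omega(s)\omega(t)=\omega(s+t)$. ∎

The factor $\frac12$ is the point at which the construction fails for $p=2$.

*Proof of Theorem 3(1).* By A.4, there is a bihomogeneous class $\zeta\in H^{\mathrm{ev}}(D_N)$ of positive degree with $\operatorname{ev}(\zeta)=f^{p^N}$.

Write the coaction on $\zeta$ as $\zeta\otimes1+\sum_i\zeta_i\otimes m_i$, with the $m_i\in\mathcal O(G)$ linearly independent. Proposition 6.1.3 and the naturality of $\operatorname{ev}$ give
$$\sum_i\operatorname{ev}(\zeta_i)(\varphi)\,m_i(g)=0\qquad\text{for all }\varphi\in V(K),\ g\in G(K).$$
Since $\mathcal O(G)$ is a polynomial ring, each $\operatorname{ev}(\zeta_i)$ vanishes on $V(K)$ and so is nilpotent. Each $\zeta_i$ is then nilpotent, by A.4. Hence a $p$-power of $\zeta$ is $G$-invariant.

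Inflate this power to $D(N)$. Proposition 5.0.1 provides a homogeneous class $z\in H^*(G)$ whose restriction to $D(N)$ is the inflation of a power of $\zeta$.

Consider the homomorphism $\psi\colon\mathbb G_{a(N)}\to D$ given by $\psi(t)=\omega(t^{p^n})$. The composite $\mathrm{Fr}\circ\psi$ also takes values in $D$, and has
$$\xi_n(t)=t^{p^{2n+1}},\qquad\xi_{2n}(t)=t^{p^{n+1}},\qquad\xi_{2n-1}(t)=0.$$
The last equality uses $n\ge2$. At the corresponding point of $V$, one has $u=v=1$ and $v'=0$, so that $f=1$. Therefore
$$\psi^*(\mathcal P^0z)=(\mathrm{Fr}\circ\psi)^*z$$
is not nilpotent. Hence $\mathcal P^0z$ is not nilpotent. ∎

# Appendix

## A Quoted results

### A.1 Nilpotence on an object

For an affine group scheme $U$, consider the bounded derived category of finite-dimensional representations, with unit $\mathbf 1$. Write $\langle X\rangle$ for the thick tensor ideal generated by $X$.

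A homogeneous class $a\in H^*(U)$ is *nilpotent on $X$* if $a^m\otimes X=0$ for some $m$. The objects with this property form a thick tensor ideal containing $\operatorname{cone}(a)$ [B, §2].

If $a^m\otimes X=0$, then a shift of $X$ is a summand of $X\otimes\operatorname{cone}(a^m)$. Consequently, if $a_1,\dots,a_k$ are all nilpotent on $X$, then $X\in\langle\bigotimes_i\operatorname{cone}(a_i)\rangle$.

### A.2 Steenrod operations

For $p$ odd, the cohomology of an affine group scheme over a perfect field carries natural, additive, Frobenius-semilinear operations $\mathcal P^i$ and $\beta\mathcal P^i$, $i\ge0$ [M]. They have degrees $2i(p-1)$ and $2i(p-1)+1$, and satisfy the Cartan formulae. For $y$ of degree $e$,
$$\mathcal P^iy=0\ \ (2i>e),\qquad\beta\mathcal P^iy=0\ \ (2i\ge e),\qquad\mathcal P^{e/2}y=y^p\ \ (e\text{ even}).$$
For $\chi\in H^1$, put $b(\chi)=\beta\mathcal P^0\chi$. Then
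$$\mathcal P^0\chi=F\chi,\qquad\mathcal P^0b(\chi)=b(F\chi),\qquad\beta\mathcal P^0b(\chi)=0.$$

Over an algebraically closed field, a closed subgroup of a vector group is a product of copies of $\mathbb G_a$, $\mathbb G_{a(r)}$ and $\mathbb Z/p$ [DG, IV.3]. Its cohomology is the exterior algebra on $H^1$, tensored with the polynomial algebra on the classes $b(\chi)$, for $\chi$ in a basis of $H^1$ [J, I.4].

### A.3 Powers in a spectral sequence

Consider the spectral sequence of a bicosimplicial commutative $\mathbb F_p$-algebra of finite type, for example the Lyndon–Hochschild–Serre spectral sequence of Section 5. If $y\in E_2^{0,e}$, with $e$ even, survives to $E_r$, then $y^p$ survives to $E_{p(r-1)+1}$. This is the case of the operation $\mathcal P^{e/2}$ in Sawka's theorem on the compatibility of Steenrod operations with differentials [Sa].

### A.4 One-parameter subgroups

Let $\Gamma$ be an infinitesimal group scheme over $\mathbb F$ of height at most $N$. Let $V$ be the affine scheme, of finite type, of homomorphisms $\mathbb G_{a(N)}\to\Gamma$.

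For $\zeta\in H^{2j}(\Gamma)$, define $\operatorname{ev}(\zeta)(\varphi)$ to be the coefficient of $b(t^{p^{N-1}})^j$ in $\varphi^*\zeta$. This gives a natural ring homomorphism
$$\operatorname{ev}\colon H^{\mathrm{ev}}(\Gamma)\to\mathcal O(V),$$
which sends degree $2j$ to degree $jp^N$. Its kernel consists of nilpotent elements, and its image contains all $p^N$th powers [SFB, Theorem 5.2 and its proof].
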